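\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=34mm,bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\Zent}{\operatorname{Z}}
\newcommand{\Oh}{\operatorname{O}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
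\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Character tables and normalizers of Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro has asked whether the character table of a finite group determines the
order of a Sylow normalizer. We show that it does for $p=2$ when the group has a
normal $2$-complement and its Sylow $2$-subgroups have exponent-$2$ class at most
four (Theorem~\ref{main} is somewhat more general). The main tool is a linear
system whose unique solution gives the degrees of the Glauberman correspondents
for an automorphism of order two. We also prove that the character table of an
arbitrary finite group determines the class sizes of the centralizer of an isolated
involution (Theorem~\ref{isolated}). The general question is not settled here.
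\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem~12 asks what the character table of a finite group $G$ reveals
about a Sylow $p$-subgroup $P$, see \cite{NS} for an account of recent results.
Much of the character theory of $G$ is governed by $\Norm_G(P)$, yet it is not
known whether even the order of this subgroup can be read off.

\begin{que}[Navarro \cite{Nav}]\label{Q1}
Let $G$ be a finite group and $P$ a Sylow $p$-subgroup of $G$. Does the character
table of $G$ determine $|\Norm_G(P)|$?
\end{que}

Equivalent forms for $p$-solvable groups are given in \cite[\S8]{Mor}. If $G$ has
a normal $p$-complement $K$, then $\Norm_G(P)=\Cent_K(P)\times P$. The question
then concerns coprime action, and it is open in this case too.

\begin{que}\label{Q2}
Let a $p$-group $P$ act on a $p'$-group $K$. Does the character table of
$K\rtimes P$ determine $|\Cent_K(P)|$?
\end{que}

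Isaacs and Navarro showed in \cite{IN} that the table of a solvable group determines
the prime divisors of $|\Norm_G(P)|$. The work closest to ours is that of Navarro
and Rizo \cite{NR}. They express $|\Cent_K(P)|$ through the numbers $|\Cent_K(x)|$
and $|\Cent_K(x^p)|$ for $x\in P$, by a variant of the Brauer--Wielandt formula
\cite{Wie} (see also \cite{Sam}). This answers Question~\ref{Q1} for $p$-solvable
groups if the $p$-th power map is supplied together with the table, and if $P$ is
abelian. In general the table does not determine the power map, as the two
non-abelian groups of order $8$ show.

For $p=2$ we compute the fixed points of certain non-cyclic subgroups of $P$ without
the power map. An involution acting on a group of odd order gives a multiplicity-free
permutation character \cite{KM}, and such a character can be recovered from its
values modulo~$2$. Moreover, counting products of two involutions in the manner of
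Brauer and Fowler \cite{BF} gives a linear system for the degrees of the Glauberman
correspondents, see Theorem~\ref{system}. Together these facts take us through two
elementary abelian central layers of $P$, for arbitrary $P$ and $K$. We deduce in
Theorem~\ref{main} a positive answer to Question~\ref{Q2} whenever $P$ has a central
series of length at most four with elementary abelian factors.
Section~\ref{secIso} carries out the first of these steps in an arbitrary finite group.

Our answer is a partial one. We do not treat odd primes, and for $p=2$ we do not
reach all $2$-groups. Remark~\ref{limit} explains where the argument stops.

\section{Preliminaries}

We first collect the facts on coprime action and character tables that we need.
Then we use Clifford theory to see that degrees of Glauberman correspondents behave
like orders of fixed point subgroups. The last part treats a single involution.

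\subsection{Recall}

All groups are finite. Our notation for characters is that of \cite{Is}.

\begin{notation}
We write $X(G)$ for the character table of $G$, without power maps or element
orders. If a $2$-group $Q$ acts on a group $K$ of odd order, then $\Irr_Q(K)$ is the
set of $Q$-invariant irreducible characters of $K$, and
\[\pi_Q\colon\Irr_Q(K)\longrightarrow\Irr(\Cent_K(Q))\]
is the Glauberman bijection.
\end{notation}

\begin{lm}\label{coprime}
Let a $2$-group $Q$ act on a group $K$ of odd order, and set $C:=\Cent_K(Q)$.
Let $\theta\in\Irr_Q(K)$ and let $M\lhd K$ be $Q$-invariant.
\begin{enumerate}[(a)]
\item $\Cent_{K/M}(Q)=CM/M$.
\item Intersection with $C$ is a bijection from the $Q$-invariant classes of $K$
to the classes of $C$.
\item $\theta_C-\pi_Q(\theta)\in2\ZZ\Irr(C)$. In particular $\pi_Q$ commutes with
every automorphism of $K$ that commutes with the action of $Q$.
\item $\theta_M$ has a $Q$-invariant irreducible constituent. A character
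$\eta\in\Irr_Q(M)$ lies under $\theta$ if and only if $\pi_Q(\eta)$ lies under
$\pi_Q(\theta)$.
\item If $Q=\gen x$ and $\wh\theta$ extends $\theta$ to $K\rtimes Q$, then there is
a root of unity $\epsilon$ with $\wh\theta(xy)=\epsilon\,\pi_Q(\theta)(y)$ for all
$y\in C$.
\end{enumerate}
\end{lm}

These statements are standard, see \cite[Ch.~13]{Is}, in particular 13.1, 13.6,
13.10, 13.27 and 13.29.

\begin{rem}\label{table}
The table $X(G)$ determines the class sizes, the normal subgroups as unions of
classes, and the table of each quotient of $G$ together with the map on classes.
By \cite[8.20, 8.21]{Is} it also determines, for each prime $r$, the class of the
$r'$-part of $g$ from the class of $g$. Iterating, it determines the classes of
both $g_2$ and $g_{2'}$.
\end{rem}

\subsection{Clifford theory for Glauberman degrees}

\begin{df}
A function $F$ from the subgroups of a $2$-group $Q$ to the positive reals is a
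\emph{fixed point function} if there are real numbers $c_\chi\geq0$ with
\[\log F(R)=\sum_{\chi\in\Irr(Q)}c_\chi\,[\chi_R,1_R]\qquad\text{for all }R\leq Q.\]
\end{df}

The next lemma uses the usual behaviour of the Glauberman correspondence along a
chief series, compare \cite{HT}.

\begin{lm}\label{fpf}
Let a $2$-group $Q$ act on a group $K$ of odd order and let $\theta\in\Irr_Q(K)$.
Then $R\mapsto|\Cent_K(R)|$ and $R\mapsto\pi_R(\theta)(1)$ are fixed point functions.
\end{lm}
\begin{proof}
We use induction on $|K|$ and may assume $K\neq1$. Let $M$ be maximal among the proper
$Q$-invariant normal subgroups of $K$. As $K$ is solvable, $V:=K/M$ is an elementary
abelian $q$-group for an odd prime $q$. Its Brauer character $\beta$ is an ordinary
character of $Q$, and $|\Cent_V(R)|=q^{[\beta_R,1_R]}$. For $R\leq Q$ set
$C:=\Cent_K(R)$ and $C_0:=\Cent_M(R)$. Then $|C:C_0|=|\Cent_V(R)|$, which proves the
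first assertion.

Let $\eta\in\Irr_Q(M)$ lie under $\theta$. By \cite[6.18]{Is} we have
$\theta(1)=|V|^e\eta(1)$, where either $\theta=\eta^K$ and $e=1$, or $\eta$ is fully
ramified in $K$ and $e=1/2$, or $\theta$ extends $\eta$ and $e=0$. It suffices to show
that
\begin{equation}\label{ratio}
\pi_R(\theta)(1)=|C:C_0|^e\,\pi_R(\eta)(1).
\end{equation}
By Lemma~\ref{coprime} the stabilizer of $\pi_R(\eta)$ in $C$ is $C\cap K_\eta$, and
$\pi_R$ maps the $R$-invariant characters of $K$ over $\eta$ bijectively to
$\Irr(C\mid\pi_R(\eta))$. If $e=1$, that stabilizer is $C_0$ and \eqref{ratio} follows.
Otherwise $\pi_R(\eta)$ is $C$-invariant, so the squares of the ramification indices
of the characters over it add up to $|C:C_0|$. If $e=1/2$, there is just one such
character. If $e=0$, they correspond to the products $\theta\mu$ with
$\mu\in\Irr_R(V)$, so there are $|C:C_0|$ of them. In both cases \eqref{ratio} holds.
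\end{proof}

For orders of fixed point subgroups the following is the Brauer--Wielandt formula.

\begin{lm}\label{wielandt}
If $F$ is a fixed point function of an elementary abelian $2$-group $A$, then
\[F(A)=F(1)^{-1}\prod_{a\in A}F(\gen a)^{2/|A|}.\]
\end{lm}
\begin{proof}
For $\chi\in\Irr(A)$ the number $\frac2{|A|}\sum_{a\in A}[\chi_{\gen a},1_{\gen a}]-1$
equals $1$ if $\chi=1_A$ and $0$ otherwise.
\end{proof}

\subsection{The case of an involution}

In this part $L$ has odd order, $\gen\tau$ is a group of order $2$ acting on $L$
(possibly trivially), $C:=\Cent_L(\tau)$ and $\Gamma:=L\rtimes\gen\tau$. All
involutions of $\Gamma$ are $L$-conjugate to $\tau$. The following is known, see
\cite{KM}. We include a short proof.

\begin{lm}\label{gelfand}
The character $(1_C)^L$ is the sum of the $\varphi\in\Irr(L)$ with
$\varphi^\tau=\ol\varphi$, each taken once.
\end{lm}
\begin{proof}
The square roots in $\Gamma$ of $y\in L$ are the elements $tv$, where $v$ is the
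square root of $y$ in $\gen y$ and $t\in\Cent_\Gamma(y)$ satisfies $t^2=1$. There are
$1+(1_C)^L(y)$ of them. Writing $\nu$ for the Frobenius--Schur indicator, we get
\[1_L+(1_C)^L=\sum_{\chi\in\Irr(\Gamma)}\nu(\chi)\chi_L.\]
The two characters of $\Gamma/L$ contribute $2\cdot1_L$. No non-trivial
$\varphi\in\Irr(L)$ is real, so the other real irreducible characters of $\Gamma$ are
the $\varphi^\Gamma$ with $\varphi^\tau=\ol\varphi\neq\varphi$. Each contributes
$\pm(\varphi+\ol\varphi)$. The signs are positive because the left side is a character.
\end{proof}

\begin{thm}\label{system}
There is exactly one linear combination
$\Phi=\sum_{\varphi\in\Irr_{\gen\tau}(L)}a_\varphi\varphi$ that vanishes on
$C\setminus\{1\}$ and has $a_{1_L}=1$. It satisfies $\Phi(1)=|C|$ and
\[a_\varphi=\frac{\pi_{\gen\tau}(\varphi)(1)^2}{\varphi(1)}.\]
\end{thm}
\begin{proof}
Define $\Phi$ by the displayed coefficients. An irreducible character of $\Gamma$
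either vanishes at $\tau$ or is one of the two extensions of some
$\varphi\in\Irr_{\gen\tau}(L)$. In the second case its value at $\tau$ is an integer,
hence equal to $\pm\pi_{\gen\tau}(\varphi)(1)$ by Lemma~\ref{coprime}(e). By the class
multiplication formula, the number of pairs of involutions of $\Gamma$ with product
$y\in L$ is
\[\frac{|L:C|^2}{|\Gamma|}\sum_{\chi\in\Irr(\Gamma)}
\frac{\chi(\tau)^2\,\ol{\chi(y)}}{\chi(1)}=\frac{|L:C|^2}{|L|}\,\ol{\Phi(y)}.\]
If $y\in C$ is a product $t_1t_2$ of two involutions, then $\tau t_1\in L$ inverts
$y$, which forces $y=1$. For $y=1$ there are $|L:C|$ pairs. So $\Phi_C$ is the regular
character of $C$.

By Lemma~\ref{coprime}(c) the square matrix $([\varphi_C,\xi])$, indexed by
$\varphi\in\Irr_{\gen\tau}(L)$ and $\xi\in\Irr(C)$, is congruent modulo $2$ to a
permutation matrix. Hence the $\varphi_C$ are linearly independent. Every combination
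vanishing on $C\setminus\{1\}$ is therefore a multiple of $\Phi$.
\end{proof}

\begin{cor}
Let an elementary abelian $2$-group $A$ act on a group $L$ of odd order. Then $X(L)$
and the permutations of its columns induced by $A$ determine the order, the class
sizes and the character degrees of $\Cent_L(A)$.
\end{cor}
\begin{proof}
Let $a\in A$, $y\in\Cent_L(A)$ and $\varphi\in\Irr_A(L)$. Theorem~\ref{system} gives
$\pi_{\gen a}(\varphi)(1)$. Lemma~\ref{gelfand} gives the value of
$(1_{\Cent_L(a)})^L$ at $y$, which is $|\Cent_L(y):\Cent_L(y)\cap\Cent_L(a)|$ by
Lemma~\ref{coprime}(b). Now apply Lemmas~\ref{fpf} and~\ref{wielandt} to $\varphi$ and
to the action of $A$ on $\Cent_L(y)$.
\end{proof}

In the next section the action of $\tau$ on the characters will not be available.
We will recognize the constituents in Lemma~\ref{gelfand} by parity instead.

\begin{lm}\label{parity}
Let $H\leq L$ be such that distinct classes of $H$ lie in distinct classes of $L$,
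and let $\calF$ be the union of the $L$-conjugates of $H$. For every character
$\varphi$ of $L$ the sum $\sum_{g\in\calF}\varphi(g)$ is a rational integer congruent
to $[\varphi_H,1_H]$ modulo $2$.
\end{lm}
\begin{proof}
The sum is an algebraic integer fixed by all Galois automorphisms. All class sizes of
$L$ and $H$ are odd. So modulo $2$, in the ring of algebraic integers, both this sum
and $|H|[\varphi_H,1_H]$ are congruent to $\sum_y\varphi(y)$, where $y$ runs over
representatives of the classes of $H$.
\end{proof}

\section{Groups with a normal $2$-complement}

In this section $G=K\rtimes P$, where $K$ has odd order and $P$ is a $2$-group. We
identify $\Irr(P)$ with $\Irr(G/K)$.

\begin{df}\label{adm}
Set $A_1:=\Omega_1(\Zent(P))$ and define $A_2$ by $A_2/A_1:=\Omega_1(\Zent(P/A_1))$.
We call $P$ \emph{admissible} if every $\chi\in\Irr(P/A_2)$ with $\chi(1)>2$ contains
$[P,P,P]$ in its kernel.
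\end{df}

\begin{rem}
The group $A_1$ consists of the $z\in P$ with $\chi(z)=\pm\chi(1)$ for all
$\chi\in\Irr(P)$. Hence $X(G)$ determines $A_1$ and $A_2$. Since it determines the
centre of each quotient of $P$, it also determines whether $P$ is admissible.

Suppose that $P$ has exponent-$2$ class at most four, that is, a central series
$1=Q_0\leq\dots\leq Q_4=P$ with elementary abelian factors. Then
$[P,P,P]\leq Q_2\leq A_2$, so $P$ is admissible. This covers for example the Sylow
$2$-subgroups of $\operatorname{GL}_5(2^f)$ and of $\mathfrak S_8$, which have derived
length three. All $2$-groups of order at most $64$ are admissible too, since then
$|P/A_2|\leq16$.
\end{rem}

Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a group with normal $2$-complement $K$ and Sylow $2$-subgroup $P$.
\begin{enumerate}[(a)]
\item $X(G)$ determines the class function $x\mapsto|\Cent_K(\gen xA_2)|$ on $P$.
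\item If $P$ is admissible, then $X(G)$ determines $|\Norm_G(P)|$. That is, every
finite group with the same character table as $G$ has the same number of Sylow
$2$-subgroups.
\end{enumerate}
\end{thm}

Two lemmas extract the necessary data from the table. For $y\in K$ let $P_y$ be the
stabilizer in $P$ of the class $y^K$. For $M\lhd P$ set
\[\calF_M:=\{y\in K\mid M\leq P_y\},\]
which is a union of classes of $G$.

\begin{lm}\label{stab}
For each class $y^G\subseteq K$, the table $X(G)$ determines which classes of $P$
meet $P_y$, and the multiplicities $[\chi_{P_y},1_{P_y}]$ for $\chi\in\Irr(P)$. It
also determines $\calF_M$ for every $M\lhd P$.
\end{lm}
\begin{proof}
By Lemma~\ref{coprime}(b) we may assume that $P_y$ centralizes $y$, so that
$\Cent_G(y)=\Cent_K(y)\rtimes P_y$. The classes of $G$ whose $2'$-part is conjugate to
$y$ are represented by the elements $u=xy$, where $x$ runs over representatives of the
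classes of $P_y$. Moreover $|\Cent_G(u)|_2=|\Cent_{P_y}(x)|$. Hence
\[[\chi_{P_y},1_{P_y}]=\sum_u\frac{\chi(u)}{|\Cent_G(u)|_2},\]
which is known by Remark~\ref{table}. So $(1_{P_y})^P$ is known. Its support consists
of the classes meeting $P_y$, and its kernel contains $M$ exactly when $M\leq P_y$.
\end{proof}

\begin{lm}\label{section}
Let $x\in P$, $L:=\Cent_K(x)$ and $S:=\Cent_P(x)$. Then $X(G)$ determines
\begin{enumerate}[(a)]
\item the $LS$-classes contained in $L$, their sizes, and the classes of $G$
containing them;
\item the sums $\Theta$ of the $S$-orbits on $\Irr(L)$, as functions on these classes,
together with the length of each orbit and the degree of its members;
\item for each $z\in A_1$, which of these orbits consist of $z$-invariant characters.
\end{enumerate}
\end{lm}
\begin{proof}
We have $\Cent_G(x)=LS$. The $LS$-classes in $L$ correspond via $y\mapsto xy$ to the
classes of $G$ whose $2$-part is conjugate to $x$. The class of $y$ has size
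$|\Cent_G(x)|/|\Cent_G(xy)|$. With Remark~\ref{table} this gives (a). In particular we
know the inner product of $S$-invariant class functions of $L$.

Let $\zeta$ and $\omega$ be primitive roots of unity of orders $|P|$ and $|K|$, and
set $\calR:=\ZZ[\frac12,\zeta]$. For $\chi\in\Irr(G)$ define $\chi^{(x)}(y):=\chi(xy)$
for $y\in L$. Restriction to $\gen x\times L$ shows that $\chi^{(x)}$ is an
$\calR$-linear combination of the orbit sums $\Theta$. Conversely, for
$\varphi\in\Irr(L)$ the function
\[\xi:=\sum_{\lambda\in\Irr(\gen x)}\ol{\lambda(x)}\,(\lambda\times\varphi)\]
on $\gen x\times L$ is supported on $xL$, and $\xi^G(xy)=\sum_{s\in S}\varphi^s(y)$ for
$y\in L$. This is a power of $2$ times the orbit sum of $\varphi$. So the $\chi^{(x)}$
span $\bigoplus_\Theta\calR\Theta$ over $\calR$.

Suppose that a function in this span has all its values in $\ZZ[\omega]$. Then its
coefficients lie in $\calR\cap|L|^{-1}\ZZ[\omega]$, which is $\ZZ$ because
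$\QQ(\zeta)\cap\QQ(\omega)=\QQ$ and $|L|$ is odd. Thus $X(G)$ determines the lattice
$\Lambda:=\bigoplus_\Theta\ZZ\Theta$. The $\Theta$ are pairwise orthogonal. Hence the
$\pm\Theta$ are precisely the non-zero elements of $\Lambda$ that cannot be written as
$f+g$ with $f,g\in\Lambda\setminus\{0\}$ and $[f,g]\geq0$. The sign is fixed by
$\Theta(1)>0$. The orbit has length $[\Theta,\Theta]$ and its members have degree
$\Theta(1)/[\Theta,\Theta]$. This proves (b).

For (c) let $z\neq1$, let $\varphi$ be a constituent of $\Theta$, and choose
$\chi\in\Irr(G)$ with $[\chi^{(x)},\Theta]\neq0$. An irreducible character of
$K\gen x$ vanishes on $Kx$ unless it restricts irreducibly to $K$. So
Lemma~\ref{coprime}(e) shows that $\varphi=\pi_{\gen x}(\theta)$ for some
$x$-invariant irreducible constituent $\theta$ of $\chi_K$. By Lemma~\ref{coprime}(c),
$z$ fixes $\varphi$ if and only if it fixes $\theta$. Note that $K\gen z\lhd G$. If $z$
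does not fix $\theta$, then $\chi(z)=0$. If it does, then $\chi_{K\gen z}$ is a sum of
$P$-conjugates of an extension of $\theta$. As $z\in\Zent(P)$, these all have the same
value at $z$, which is non-zero by Lemma~\ref{coprime}(e). Hence $z$ fixes $\varphi$
if and only if $\chi(z)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Fix $x\in P$ and let $L$ and $S$ be as in Lemma~\ref{section}. Each $z\in A_1$ acts
on $L$, and by Lemma~\ref{coprime}(b) the union of the $L$-conjugates of $\Cent_L(z)$ is
$L\cap\calF_{\gen z}$. As $S$ centralizes $z$, the coefficients in Theorem~\ref{system}
are constant on $S$-orbits. So they are the coefficients of the unique combination of
orbit sums of $z$-invariant characters that vanishes on
$(L\cap\calF_{\gen z})\setminus\{1\}$ and involves $1_L$ with coefficient $1$. By
Lemmas~\ref{stab} and~\ref{section} we therefore know $\pi_{\gen z}(\varphi)(1)$ for
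every $S$-orbit of $z$-invariant $\varphi\in\Irr(L)$.

Set $L_1:=\Cent_L(A_1)=\Cent_K(\gen xA_1)$. For $\varphi\in\Irr_{A_1}(L)$ write
$\varphi^*:=\pi_{A_1}(\varphi)\in\Irr(L_1)$. Lemmas~\ref{fpf} and~\ref{wielandt} give all
degrees $\varphi^*(1)$, and hence $|L_1|=\sum_\varphi\varphi^*(1)^2$.

Now let $b\in A_2$ and $M:=A_1\gen b$, a normal subgroup of $P$. Since $[x,b]$ and $b^2$
lie in $A_1$, the element $b$ induces an automorphism of $L_1$ of order at most $2$. Its
fixed point subgroup is $L_2:=\Cent_K(\gen xM)$. By Lemma~\ref{coprime}(b), distinct
classes of $L_2$ lie in distinct classes of $L$, and the union of the $L$-conjugates of
$L_2$ is $L\cap\calF_M$. For $\varphi\in\Irr_{A_1}(L)$ set
\[s(\varphi):=\sum_{g\in L\cap\calF_M}\varphi(g).\]
The set $L\cap\calF_M$ is $S$-invariant. So $s(\varphi)$ is the corresponding sum for
the orbit sum of $\varphi$ divided by the orbit length, and is therefore known.
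Lemmas~\ref{parity} and~\ref{coprime}(c) yield
\[s(\varphi)\equiv[\varphi_{L_2},1_{L_2}]\equiv[(\varphi^*)_{L_2},1_{L_2}]\pmod 2.\]
The last multiplicity is $0$ or $1$ by Lemma~\ref{gelfand}, applied to $L_1$. Hence
\begin{equation}\label{index}
|L_1:L_2|=\sum_{\substack{\varphi\in\Irr_{A_1}(L)\\ s(\varphi)\text{ odd}}}\varphi^*(1).
\end{equation}
So $|\Cent_{L_1}(b)|$ is known for all $b\in A_2$. Applying Lemma~\ref{wielandt} to the
action of $A_2/A_1$ on $L_1$ gives $|\Cent_{L_1}(A_2)|=|\Cent_K(\gen xA_2)|$.

\smallskip
(b) The group $P/A_2$ acts on $\Cent_K(A_2)$. By Lemma~\ref{fpf} there are $c_\chi\geq0$
with
\begin{equation}\label{expand}
\log|\Cent_K(R)|=\sum_{\chi\in\Irr(P/A_2)}c_\chi[\chi_R,1_R]
\qquad\text{for }A_2\leq R\leq P.
\end{equation}
After averaging we may assume that $c_\chi$ is constant on Galois orbits. We have
$\log|\Cent_K(P)|=c_{1_P}$, so it suffices to determine the $c_\chi$. Put
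$d_\chi(x):=[\chi_{\gen x},1_{\gen x}]$. By (a) we know the class function
\[f:=\sum_{\chi\in\Irr(P/A_2)}c_\chi d_\chi.\]
We first construct from the table functions $\wt d_\chi$ such that
$\wt d_\chi=d_\chi$ whenever $c_\chi>0$.

The value $d_\chi(x)$ is known as soon as we know that it is non-zero. If $\chi(1)=2$,
it is then $2$ for $x\in\ker\chi$ and $1$ otherwise. If $\chi(1)\neq2$, then
$P/\Zent(\chi)$ is abelian by admissibility, so $\chi$ vanishes outside $\Zent(\chi)$ by
\cite[2.30, 2.31]{Is}. Let $m$ be the order of $x\Zent(\chi)$, which can be read off from
the linear characters of $P/\Zent(\chi)$. Then $d_\chi(x)$ is $\chi(1)/m$ or $0$. We
define $\wt d_\chi(x)$ to be this candidate non-zero value if
\begin{equation}\label{witness}
\text{there is some $y\in K$ with $x\in P_y$ and $[\chi_{P_y},1_{P_y}]\neq0$,}
\end{equation}
and to be $0$ otherwise. By Lemma~\ref{stab} the table determines $\wt d_\chi$. Clearly
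\eqref{witness} implies $d_\chi(x)\neq0$.

Conversely, assume that $c_\chi>0$ and $d_\chi(x)\neq0$. If $\chi=1_P$, then $y=1$
satisfies \eqref{witness}. Otherwise let $U$ be a module affording $\chi$, and let $D$ be
maximal among the subgroups of $P$ that contain $x$ and have a non-zero space $U^D$ of
fixed vectors. Then $A_2\leq D<P$. By maximality no element of
$\Norm_P(D)\setminus D$ fixes a non-zero vector of $U^D$. So $\Norm_P(D)/D$ acts
faithfully on $U^D$ and each of its involutions acts as $-1$. It therefore has a unique
subgroup $\wh D/D$ of order $2$. Since $U^{\wh D}=0$, equation \eqref{expand} shows that
$\Cent_K(\wh D)<\Cent_K(D)$. A group is not the union of the conjugates of a proper
subgroup, so some $y\in\Cent_K(D)$ is not $\Cent_K(D)$-conjugate to an element of
$\Cent_K(\wh D)$. By Lemma~\ref{coprime}(b) this means that $D\leq P_y$ and
$\wh D\not\leq P_y$. Hence $\Norm_{P_y}(D)=D$, and so $P_y=D$. Thus \eqref{witness}
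holds. We have shown that $c_\chi d_\chi=c_\chi\wt d_\chi$ for all $\chi$.

Finally let $\chi,\psi\in\Irr(P/A_2)$. As $d_\chi$ is constant on the cosets of
$\ker\chi$, we have $[d_\chi,\psi]=0$ unless $\ker\chi\leq\ker\psi$. Suppose that
$\ker\chi=\ker\psi\neq P$, and let $z\in P$ map to the involution in the cyclic group
$\Zent(P/\ker\chi)$. Then $z$ acts as $-1$ in both representations. So
$d_\chi(x)-d_\chi(xz)$ is the multiplicity of the eigenvalue $1$ of $x$ minus that of
$-1$. This equals $\chi^\circ(x)$, where $\chi^\circ$ is the average of the Galois
conjugates of $\chi$, because the Galois conjugates of any other root of unity of
$2$-power order add up to $0$. Hence $[d_\chi,\psi]=\frac12[\chi^\circ,\psi]$. Summing
over $\chi$ and using the Galois invariance of the $c_\chi$, we obtain
\[[f,\psi]=\kappa_\psi c_\psi+\sum_{\ker\chi<\ker\psi}c_\chi\,[\wt d_\chi,\psi],\]
where $\kappa_\psi=\frac12$ for $\psi\neq1_P$ and $\kappa_{1_P}=1$. These equations
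determine all $c_\psi$ by induction on $|\ker\psi|$. In particular they determine
$|\Norm_G(P)|=|P|\,|\Cent_K(P)|$.
\end{proof}

\begin{rem}\label{limit}
Theorem~\ref{system} computes the degrees of $\Cent_L(\tau)$ from the character values
of $L$, and \eqref{index} computes one further order from these degrees. To pass through
a third central layer in the same way we would need character values of $L_1$. We do not
know whether $X(G)$ determines them.
\end{rem}

\section{Isolated involutions}\label{secIso}

\subsection{The permutation character on an isolated class}

Now $G$ is an arbitrary finite group and $N:=\Oh_{2'}(G)$. We call an involution
$z\in G$ \emph{isolated} if $zN$ is central in $G/N$. The table shows which classes have
this property. By Glauberman's $\mathrm Z^*$-theorem it is equivalent to $z$ commuting
with none of its other conjugates, but we do not need this.

\begin{thm}\label{isolated}
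Let $z$ be an isolated involution of a finite group $G$ and $C:=\Cent_G(z)$. Then $X(G)$
determines the character $(1_C)^G$ and the class sizes of $C$.
\end{thm}
\begin{proof}
Write $\rho:=(1_C)^G$, so that $\rho(g)$ is the number of conjugates of $z$ commuting
with $g$. The conjugates of $z$ are the involutions of $N\gen z$. Those commuting with
$g$, if there are any, form one orbit under $\Cent_N(g)$ by Sylow's theorem. Hence for
$g\in C$ the set $g^G\cap C$ is a single class of $C$, and
$\rho(g)=|\Cent_G(g):\Cent_C(g)|$. So it suffices to determine $\rho$.

We also see that $\rho$ is odd on its support $\calF$. If $g_{2'}\in\calF$, then $g_2$
permutes an odd number of conjugates of $z$ commuting with $g_{2'}$, and so fixes one.
Thus $g\in\calF$ if and only if some element of $G$ has $2$-part conjugate to $z$ and
$2'$-part conjugate to $g_{2'}$. Hence $X(G)$ determines the characteristic function
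$\delta$ of $\calF$, and $\rho\equiv\delta\pmod2$.

Let $\calO$ be the ring generated by the algebraic integers and $|N|^{-1}$. For
$\theta\in\Irr(N)$ let $e_\theta\in\calO N$ be its central idempotent. The sets
$\calB=\Irr(G\mid\theta)$ partition $\Irr(G)$, and this partition can be read off from
the restrictions to $N$. The orthogonal projection of a class function $h$, extended
linearly to the group algebra, onto the span of $\calB$ is given by
$h_\calB(g)=\sum_{\eta}h(e_\eta g)$, where $\eta$ runs over the conjugates of $\theta$.
Consequently
\[\rho_\calB\equiv\delta_\calB\pmod{2\calO}.\]

By Lemma~\ref{gelfand} we have $\rho_N=\sum_{\theta\in I}\theta$, where
$I:=\{\theta\in\Irr(N)\mid\theta^z=\ol\theta\}$. If $\theta\notin I$, then $\rho_\calB=0$.
If $\theta\in I$, then $\rho_\calB=\wh\theta^{\,G}$ for an extension $\wh\theta$ of
$\theta$ to $G_\theta$, and $\rho_\calB(e_\theta)=\theta(1)$ is odd. So $\rho_\calB\neq0$
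if and only if $\delta_\calB\not\equiv0\pmod{2\calO}$. Assume from now on that
$\theta\in I$.

We claim that $\wh\theta(x)>0$ for every $2$-element $x\in G_\theta$. The group
$\Cent_N(x)$ permutes the conjugates of $z$ commuting with $x$, and the corresponding
permutation character is $y\mapsto\rho(xy)$. On the other hand, by
Lemma~\ref{coprime}(e),
\[\rho(xy)=\sum_{\eta\in I,\ \eta^x=\eta}\wh\eta(xy)
=\sum_{\eta\in I,\ \eta^x=\eta}\epsilon_\eta\,\pi_{\gen x}(\eta)(y)\]
with roots of unity $\epsilon_\eta$. The $\pi_{\gen x}(\eta)$ are distinct irreducible
characters. So each $\epsilon_\eta$ is a non-negative integer, hence equal to $1$. This
proves the claim.

Consider the characters of minimal degree in $\calB$ that are congruent to $\delta_\calB$
modulo $2\calO$. One of them is $\rho_\calB$. By Gallagher's theorem each has the form
$\chi=(\lambda\wh\theta)^G$ for a linear character $\lambda$ of $G_\theta/N$. For
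$g\in G_\theta$ we have $\chi(e_\theta g)=\lambda(g)\wh\theta(g)$, so
$(1-\lambda(g))\wh\theta(g)\in2\calO$. We multiply by $\ol{\wh\theta(g)}$ and sum over a
coset of $N$. Since $\sum_{n\in N}|\wh\theta(gn)|^2=|N|$ by \cite[8.14]{Is}, we get
$1-\lambda(g)\in2\calO$. Then $(1-\lambda(g))/2$ is an algebraic integer all of whose
conjugates have absolute value at most $1$. This forces $\lambda(g)=\pm1$.

Summing over $2$-elements $x$ now gives
\[\sum_{x\in G}\chi(x)=|G:G_\theta|\sum_{x\in G_\theta}\lambda(x)\wh\theta(x).\]
A non-trivial $\lambda$ of order $2$ takes the value $-1$ on some $2$-element. By the
claim, the sum is therefore largest exactly when $\lambda$ is trivial. This singles out
$\rho_\calB$ in terms of $X(G)$, and $\rho=\sum_\calB\rho_\calB$.
\end{proof}

\subsection{An application to solvable groups}

Theorem~\ref{isolated} gives further cases of Question~\ref{Q1}, in which $G$ need not
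have a normal $2$-complement. Let $P$ be a Sylow $2$-subgroup of $G$, and let $A$ be the
elementary abelian subgroup of $\Zent(P)$ consisting of $1$ and the isolated involutions
of $G$ that lie in $P$.

\begin{cor}
If $G$ is solvable and $P/A$ is elementary abelian, then $X(G)$ determines
$|\Norm_G(P)|$.
\end{cor}
\begin{proof}
The character table determines solvability. It also determines whether a Sylow subgroup
is abelian, and if so its isomorphism type \cite{KS}. Applied to $G/NA$, this shows that
the hypothesis holds for every group with table $X(G)$.

As $NA/N$ is a central $2$-subgroup of $G/N$, we have $\Oh_{2'}(G/NA)=1$. Thus
$\Oh_2(G/NA)$ contains its centralizer, and so equals the abelian group $NP/NA$. Hence
$NP\lhd G$, and $G$ has $|N:\Cent_N(P)|$ Sylow $2$-subgroups. Two elements of $P$ are
conjugate in $G$ if and only if their images in $G/N$ are. So the table gives the number
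of elements of $P$ in each class of $G$.

For $x\in P$ and $1\neq a\in A$ we have
\[|\Cent_N(x)|=\frac{|\Cent_G(x)|}{|\Cent_{G/N}(xN)|}\qquad\text{and}\qquad
|\Cent_N(x):\Cent_N(\gen{x,a})|=(1_{\Cent_G(a)})^G(x).\]
The second number is known by Theorem~\ref{isolated}. Lemma~\ref{wielandt}, applied to
$A$ acting on $\Cent_N(x)$, gives $|\Cent_N(\gen xA)|$. Applied once more, to $P/A$
acting on $\Cent_N(A)$, it gives $|\Cent_N(P)|$.
\end{proof}

\end{document}
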